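# A second-order topological superfluid as the unique BCS ground state of fermions in a multimode cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the BCS ground state of fermionic atoms on a square lattice with a cavity-mediated attraction and a local repulsion. It has been proposed that this combination produces a $p+id$ superfluid with Majorana corner modes. We show that for two single-wavelength cavities the pairing degeneracy is infinite and the repulsion does not select this state. For a multimode cavity of arbitrary range, we prove that at weak coupling a small repulsion removes every form of $s$-wave pairing, and we classify all ground states. At long range, $p+id$ is the unique ground state up to symmetry for chemical potentials $0<|\mu|\le t/8$, where $t$ is the hopping. This window does not shrink with the coupling. The state has gapped edges and an unpaired Majorana mode at each corner. No ansatz for the gap function is made.

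---

Ultracold Fermi gases allow the two ingredients of unconventional pairing to be set independently. A Feshbach resonance fixes the local interaction [1], while photon exchange through a cavity supplies an attraction at large distances [2]. In a multimode cavity, the range of this attraction can be tuned as well [3].

One goal of such control is a second-order topological superfluid, whose bulk and edges are gapped and whose corners bind Majorana modes [4,5]. Wang, Lin and Hughes identified the $p+id$ state as an example. They obtained it in Ginzburg-Landau theory from two interactions, one for each component [5]. Schlawin and Jaksch proposed that a cavity attraction and a local repulsion suffice [6]. They found numerically that $s$-, $p$- and $d$-waves are almost degenerate, and then optimised the relative phase of assumed $p$- and $d$-wave gap functions. Mixed-symmetry and second-order phases have also been found in numerical studies of Hubbard-type models [7,8]. Recent work on cavities has addressed exact pairing degeneracies [9], as well as triplet and first-order topological pairing [10]. To our knowledge, it has not been shown that a spin-independent interaction makes $p+id$ the minimum among all paired states. With so many channels nearly degenerate, comparing a few trial states cannot decide this.

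Here we solve the minimisation problem within the Cooper-channel theory used in Ref. [6]. The two-cavity interaction does not select $p+id$, but a multimode interaction does. All proofs are given in the Supplemental Material (SM).

Specifically, we consider spin-$1/2$ fermions with dispersion $\epsilon(k)=-2t(\cos k_x+\cos k_y)-\mu$ at zero temperature. We write $\langle f\rangle$ for the Brillouin zone average and $(f,f')=\langle\bar ff'\rangle$, summed over spin indices for matrices. A translation-invariant BCS state is given by

$$
G(k)=\begin{pmatrix}\gamma(k)&\alpha(k)\\ \alpha(k)^\dagger&1-\gamma(-k)^T\end{pmatrix},\qquad 0\le G\le1,
$$

where $\gamma$ and $\alpha$ are $2\times2$ matrices and $\alpha(-k)^T=-\alpha(k)$. Its energy per site is

$$
\mathcal E=\langle\epsilon\,\mathrm{tr}\,\gamma\rangle+\tfrac12(\alpha,V\alpha).\tag{1}
$$

A ground state is a global minimiser of Eq. (1). Its gap matrix is $\Delta=-V\alpha$.

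For the setup of Ref. [6], the interaction is $(V\alpha)(k)=-v\sum_q\alpha(k+q)+U\langle\alpha\rangle$, with $v>0$ and $q=\pm k_c\hat e_x,\pm k_c\hat e_y$. We take $k_c=2\pi/M$ with an integer $M\ge3$. The value used there is $M=100$.

**Result 1.** *For two cavities, the infimum of $\mathcal E$ is the same for all $U\ge0$. Every paired state is matched or undercut by infinitely many pure triplet states. No state $\alpha=\alpha_x+i\alpha_y\sigma_z+i\alpha_d\sigma_y$ with real components and $\mathrm{sgn}\,\alpha_x=\mathrm{sgn}\sin k_x$ is a ground state.*

The reason is that this interaction only links momenta differing by multiples of $k_c$. We therefore couple the atoms to a band of cavity modes. Each mode contributes in inverse proportion to its detuning, and a tight-binding photon band gives

$$
V\alpha=-gW\alpha+U\langle\alpha\rangle,\qquad W(q)=\frac1{\kappa^2+4-2\cos q_x-2\cos q_y}.\tag{2}
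$$

Here $g>0$, and $W$ acts by convolution. The range is $R=1/\kappa\ge1$, and the depth of the cavity attraction is

$$\Lambda=g\langle W\rangle=\frac g{2\pi}\,[\ln R+O(1)].$$

Equation (2) is also the standard kernel for small-$q$ phonon pairing with a Coulomb pseudopotential, where competing gap symmetries are known from numerical work [11]. That local repulsion can favour odd parity in such models was discussed in Ref. [12].

We use the lattice harmonics

$$
\Phi=(\Phi_0,\Phi_x,\Phi_y,\Phi_d)=\Big(\frac{\cos k_x+\cos k_y}2,\ \frac{\sin k_x}{\sqrt2},\ \frac{\sin k_y}{\sqrt2},\ \frac{\cos k_x-\cos k_y}2\Big),
$$

and set $c=-\mu/4t$ and $r=\sqrt{1-c^2}$. The Fermi surface is $\Phi_0=c$.

**Result 2.** *Let $\mu$ lie in a compact subset of $0<|\mu|<4t$. There is a $\Lambda_0>0$ such that, for all $R\ge1$, $\Lambda\le\Lambda_0$ and $U\ge g/(2r^2)$, the interaction (2) has a paired ground state*

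$$
\Delta=\Delta_x+i\Delta_y\sigma_z+i\Delta_d\sigma_y,\qquad \Delta_y(k_x,k_y)=\Delta_x(k_y,k_x).\tag{3}
$$

*Each $\Delta_j$ is either identically zero or $\Phi_j$ times a strictly positive continuous function. Moreover:*

- *If $\Delta_d\ne0$, the ground state is unique up to a global phase and a spin rotation.*
- *If $\Delta_d=0$, the ground states are $\mathrm{diag}(\Delta_x\pm i\Delta_y,\Delta_x\pm i\Delta_y)$ with independent signs, up to the same symmetries.*
- *No spatially periodic BCS state, of any period, has lower energy.*

We call Eq. (3) a $p+id$ state when all three components are nonzero. Its helical spin structure and the phase $\pi/2$ between singlet and triplet are consequences of the minimisation. At large $R$ the required $U$ is much smaller than $\Lambda$, so the total interaction can be attractive at every distance.

The main difficulty is that $U$ acts on a single amplitude, whereas infinitely many extended $s$-waves avoid it. We exclude them using the identities

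$$
|\Phi|=1,\qquad W(k-k')=\frac1{\kappa^2+2|\Phi(k)-\Phi(k')|^2}.\tag{4}
$$

They allow us to compare two ways of escaping the repulsion. A pair wavefunction can change sign, or it can rotate smoothly through the $p$- and $d$-channels. Near the Fermi surface the rotation is always cheaper.

We next determine where the components coexist.

**Result 3.** *Under the conditions of Result 2, the following hold.*

*(a) Fix $R\ge1$ and $U>0$. For every sufficiently small $g$, the ground state is $p+id$ on a nonempty open interval of $\mu$.*

*(b) Fix $\mu$, and let $\Lambda/t$ be sufficiently small and $gR/t$ sufficiently large. Then $\Delta_x$ and $\Delta_y$ are nonzero. If*

$$0<|\mu|\le t/8,\tag{5}$$

*then $\Delta_d$ is also nonzero, so the unique ground state is $p+id$.*

*(c) Fix $\mu$, let $\Lambda/t\to0$ and $gR/t\to\infty$, and set*

$$\Delta_0=\frac g{4\pi}\ln\frac{gR}t .$$

*The quasiparticle energy is $(1+o(1))\Delta_0$ on all but a vanishing fraction of the shell $|\epsilon|<\Delta_0$.*

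The window (5) stays finite as the coupling vanishes, so there is no need to tune to a crossing of two instabilities. The pairing scale is not exponentially small, a feature known from other forward-scattering models [13].

The signs found in Result 2 are enough to fix the topology. We describe boundaries by restricting the bulk quasiparticle Hamiltonian to a half-plane or a quadrant.

**Result 4.** *Every $p+id$ ground state has a bulk gap and gapped edges along both lattice axes. On a quadrant, zero is an isolated eigenvalue of odd multiplicity, so the corner carries an unpaired Majorana mode. The ground states with $\Delta_d=0$ are gapped and have Chern number $\pm1$ in each spin component.*

Finally, we remark on the scope of these results. As in Ref. [6], Eq. (1) omits the Hartree and exchange terms. In regime (b) one has $gR^2\gg t$, where the full Hamiltonian is expected to be unstable to density ordering unless that channel is suppressed. Regime (a) allows $gR^2\ll t$. We have not computed the smallness thresholds, and Eq. (5) is a sufficient condition rather than the phase boundary. We do not treat a Zeeman field or the relaxation of the order parameter near a boundary.

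To conclude, a multimode cavity attraction and a weak local repulsion make a second-order topological superfluid the global minimum of BCS theory. One band and a spin-independent interaction suffice, without spin-orbit coupling or a magnetic field. The same results apply to small-$q$ phonon models with the kernel (2).

---

# Supplemental Material

Primes denote evaluation at $k'$. Double integrals without a stated measure are zone averages over $k$ and $k'$. A function is *invariant* if it is unchanged by the point group $C_{4v}$.

## I. Degeneracy for two cavities

Given a state, define

$$a^2=\tfrac12\mathrm{tr}\,\alpha\alpha^\dagger,\qquad \bar\gamma=\tfrac14\mathrm{tr}[\gamma(k)+\gamma(-k)].$$

Both are even in $k$. From $G^2\le G$ we have $\alpha\alpha^\dagger\le\gamma-\gamma^2$, and concavity gives $a^2\le\bar\gamma(1-\bar\gamma)$.

Let $X$ be any odd, $2\pi$-periodic function of modulus one, such as $e^{i\varphi(k)}\mathrm{sgn}\sin k_x$ with $\varphi$ real and even. Then $\tilde\gamma=\bar\gamma\,\mathbb 1$ and $\tilde\alpha=a(k)X(Mk)\,\mathbb 1$ define an admissible triplet state. It has the same kinetic energy as the original state, and no $U$ energy because $\langle\tilde\alpha\rangle=0$.

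Since $X(M(k+q))=X(Mk)$, the new state saturates the inequality

$$\mathrm{Re\,tr}\,\alpha(k)^\dagger\alpha(k+q)\le2a(k)a(k+q).$$

Its cavity energy is therefore no higher. This proves the first two claims of Result 1.

For nonzero matrices, equality requires $\alpha(k+q)$ to be a positive multiple of $\alpha(k)$. If $\alpha_x$ has the sign of $\sin k_x$, this fails for $q=k_c\hat e_x$ on the whole strip $-k_c<k_x<0$. The new state then has strictly lower energy. ∎

## II. Construction of the multimode solution

We define four symmetry sectors. The $x$ sector contains the functions odd in $k_x$ and even in $k_y$, and the $y$ sector is its mirror image. Functions even in both variables belong to the $s$ or $d$ sector according to whether they are even or odd under $S:k_x\leftrightarrow k_y$. Together with the functions odd in both variables, these span $L^2$.

The operator $W$ is compact and has norm $\langle W\rangle$. It is positive, since its Fourier coefficients form a lattice Green function.

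**Positive kernels.** In sector $j=x,y,d$, the operator $W$ has a kernel

$$\Phi_j\Phi_j'\,w_j(k,k'),\qquad 0<w_-\le w_j\le w_+,\tag{S1}$$

where $w_j$ is continuous and $w_\pm$ depend on $\kappa$.

For $j=x$, antisymmetrising in $k_x'$ gives $w_x=4W(k-k')\,W(k_x+k_x',k_y-k_y')$. This holds on all functions odd in $k_x$. The case $j=y$ is the same.

For $j=d$, put $a=(k_x+k_y)/2$ and $b=(k_y-k_x)/2$, so that $\Phi_d=\sin a\sin b$. Set $\xi_\pm=\cos(a\pm a')$, $\eta_\pm=\cos(b\pm b')$ and $\zeta=1+\kappa^2/4$. Then $W(k-k')=1/[4(\zeta-\xi_-\eta_-)]$, and

$$
W(k-k')+W(k+k')-W(k-Sk')-W(k+Sk')=\int_{\xi_+}^{\xi_-}\!d\xi\int_{\eta_+}^{\eta_-}\!d\eta\ \frac{\zeta+\xi\eta}{4(\zeta-\xi\eta)^3}.
$$

The left side is four times a kernel for $W$ in the $d$ sector. The integrand is positive, and the signed area of integration is $4\Phi_d\Phi_d'$. This proves (S1).

It follows that replacing $f$ by $\tilde f=\mathrm{sgn}(\Phi_j)|f|$ increases $(f,Wf)$. The increase is strict unless $f$ is a constant phase times $\tilde f$.

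**A restricted problem.** Consider real fields $m=(m_x,m_y,m_d)$ with $m_j$ in sector $j$, $m_y=m_x\circ S$ and $|m|\le1$. We maximise

$$
F[m]=\big\langle|\epsilon|\sqrt{1-|m|^2}\big\rangle+\frac g4\sum_j(m_j,Wm_j).
$$

The domain is weakly compact in $L^2$. The first term is concave and continuous, hence weakly upper semicontinuous, and the second is weakly continuous. A maximiser therefore exists. By (S1) we may take $\Phi_jm_j\ge0$.

Set $\Delta_j=\frac g2Wm_j$, $|\Delta|^2=\sum_j\Delta_j^2$ and $E=\sqrt{\epsilon^2+|\Delta|^2}$. Since $W$ is positive, the quadratic term lies above its tangent. Hence $m$ also maximises

$$\Big\langle|\epsilon|\sqrt{1-|m|^2}+\sum_j\Delta_jm_j\Big\rangle$$

at fixed $\Delta_j$. Pointwise maximisation gives $m_j=\Delta_j/E$, that is,

$$Lm_j=0,\qquad L=2E-gW.\tag{S2}$$

By (S1), each $\Delta_j$ has the form stated in Result 2. The function $E$ is invariant.

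**Positivity of $L$ outside the $s$ sector.** Suppose $m_j\ne0$, so that it is nonzero almost everywhere. Insert

$$2|ff'|\le|f|^2\frac{|m_j'|}{|m_j|}+|f'|^2\frac{|m_j|}{|m_j'|}$$

into (S1) and use (S2). This gives $(f,gWf)\le\langle2E|f|^2\rangle$ in sector $j$.

Suppose instead that $m_j=0$. Take $f$ real, bounded and supported away from the Fermi surface, and vary $m_j=\lambda f$, together with its mirror image if $j=x,y$. To second order, $F$ changes by a negative constant times $\lambda^2(f,Lf)$. Such $f$ are dense. In both cases, therefore, $L\ge0$ in sector $j$.

Any zero mode $f$ in sector $j$ is then a phase times $\tilde f$, and $2E\tilde f=gW\tilde f$ is $\Phi_j$ times a positive continuous function. Two zero modes cannot be orthogonal, so there is at most one per sector. If $f\ne0$ is odd in both variables, then $\tilde f$ lies in the $x$ sector and $(f,Lf)>(\tilde f,L\tilde f)\ge0$.

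**Two bounds.** Let $I_j=\frac g2\langle\Phi_j^2/E\rangle$. Test $L\ge0$ with $\Phi_j/(E+\eta)$ and let $\eta\downarrow0$. Separately, evaluate $\Delta_j=\frac g2W(\Delta_j/E)$ at the maximum of $\Delta_j/\Phi_j$. With (S1), these give

$$I_j\le1/w_-\ \text{ always},\qquad I_j\ge1/w_+\ \text{ if }\Delta_j\ne0.\tag{S3}$$

Since $\langle\Phi_x^2/|\epsilon|\rangle=\infty$, the components cannot all vanish.

## III. Exclusion of the $s$ sector

Let $n=(\Phi_x,\Phi_y,\Phi_d)/\sqrt{1-\Phi_0^2}$, a unit vector, and write $n_p=(n_x,n_y)$. On the Fermi surface,

$$|\Phi_d|\le1-|c|,\qquad \Phi_x^2+\Phi_y^2\ge2|c|(1-|c|)>0.\tag{S4}$$

**A localisation inequality.** We use a nonlocal localisation formula [14], with a partition of unity adapted to Eq. (4).

Write $\Phi=(\tanh y,\ n\,\mathrm{sech}\,y)$. Then

$$|\Phi-\Phi'|^2=2\,\mathrm{sech}\,y\ \mathrm{sech}\,y'\,[\cosh(y-y')-n\cdot n'].$$

For small $\Lambda$, the shell $2|\epsilon|\le\Lambda$ is a bounded interval in $y$. Let $\ell(y)$ be the distance to this interval, and define

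$$\chi=(\tanh\ell,\ n\,\mathrm{sech}\,\ell),\qquad J=\frac{\cosh y}{\cosh\ell}.$$

The function $J$ is uniformly bounded. It tends to $1/r$ as $\Lambda\to0$ and $k$ approaches the Fermi surface.

Because $|\ell-\ell'|\le|y-y'|$, we have $|\chi-\chi'|^2\le JJ'|\Phi-\Phi'|^2$. Equation (4) then gives

$$W|\chi-\chi'|^2\le\tfrac12JJ'(1-\kappa^2W).$$

For invariant $f\ge0$, the identity $|\chi|=1$ implies

$$
\sum_{j=0,x,y,d}(f\chi_j,Lf\chi_j)=(f,Lf)+\frac g2\iint Wff'|\chi-\chi'|^2 .
$$

The terms $j=x,y,d$ on the left are nonnegative by Sec. II. So is the term $j=0$, because $2E\ge\Lambda=\|gW\|$ on its support. Hence

$$
(f,Lf)\ge-\frac g4\Big[\langle Jf\rangle^2-\kappa^2(Jf,WJf)\Big].\tag{S5}
$$

**Absence of nonpositive eigenvalues.** Define $K=2E+V$, so that $Kf=Lf+U\langle f\rangle$. Suppose $Kf=-\lambda f$, with $\lambda\ge0$ and $f\ne0$ real and invariant.

Split $f=f_+-f_-$ into positive and negative parts. Choose the sign and normalisation so that $\langle f_+\rangle=1$ and $\langle f_-\rangle=\beta\le1$. The eigenvalue equation becomes

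$$(2E+\lambda)f=gWf-U(1-\beta).$$

Taking the scalar product with $f_+$ and using (S5), we obtain

$$
\frac Ug(1-\beta)+(f_+,Wf_-)\le\frac14\Big[\langle Jf_+\rangle^2-\kappa^2(Jf_+,WJf_+)\Big].\tag{S6}
$$

In particular, $U(1-\beta)=O(g)$. Also $g\le9\Lambda$, because $W\ge1/9$. The eigenvalue equation now yields

$$\langle2|\epsilon||f|\rangle\le2\Lambda+U(1-\beta)=O(\Lambda).$$

Assume that such eigenfunctions exist along a sequence with $\Lambda\to0$. Pass to a subsequence on which $\mu$, $\kappa$, $\beta$ and the measures $f_\pm\,d^2k/(2\pi)^2$ converge. The limiting measures $\nu_\pm$ are invariant, are supported on the Fermi surface, and have masses $1$ and $\beta$. On that surface the limiting kernel is

$$W=\frac1{\kappa^2+4r^2(1-n\cdot n')}.$$

Over the eight point-group images of $k'$, the quantity $n\cdot n'$ has mean zero. It is not constant, since $n_p$ and $n_p'$ are nonzero by (S4). By strict convexity, the mean of $W$ over these images exceeds

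$$w_0=\frac1{\kappa^2+4r^2}.$$

For every cutoff $N$, the kernels $\min(W,N)$ converge uniformly, even if $\kappa\to0$. Lower bounds on integrals of $W$ therefore pass to the limit. Thus $\liminf(f_+,Wf_-)\ge\beta w_0$, strictly if $\beta>0$. Moreover, $U/g\ge1/(2r^2)\ge2w_0$. The lower limit of the left side of (S6) consequently exceeds $w_0$.

The upper limit of the right side is at most

$$\frac{1-\kappa^2w_0}{4r^2}=w_0,$$

which is a contradiction. Hence there is a $\Lambda_0$, uniform in $R$, $U$ and $\mu$, below which no such eigenfunction exists.

Since $V$ is compact, any negative spectrum of $K$ consists of eigenvalues. Outside the $s$ sector, $K=L$. We conclude that

$$K\ge0\quad\text{on all of }L^2,\tag{S7}$$

and that $\ker K$ is spanned by at most one function from each of the sectors $x$, $y$ and $d$.

## IV. Global minimality and uniqueness

We adapt the positivity argument for singlet BCS states [15] to matrix gaps. With $\Delta$ as in Eq. (3), one has $\Delta\Delta^\dagger=|\Delta|^2$. Therefore

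$$\mathcal H=\begin{pmatrix}\epsilon&-\Delta\\-\Delta^\dagger&-\epsilon\end{pmatrix}$$

satisfies $\mathcal H^2=E^2$. The projector $G_*=\frac12(1-\mathcal H/E)$ is a BCS state with $\alpha_*=\Delta/2E$. Since $\langle\alpha_*\rangle=0$, Eq. (S2) gives $V\alpha_*=-\Delta$.

For any state $G=G_*+\delta G$, expanding Eq. (1) gives

$$\mathcal E-\mathcal E_*=\tfrac12\langle\mathrm{tr}\,\mathcal H\,\delta G\rangle+\tfrac12(\delta\alpha,V\delta\alpha).$$

From $\mathcal H=E(1-2G_*)$ we have $\mathrm{tr}\,\mathcal H\delta G=E\,\mathrm{tr}(\delta G^2+G-G^2)$. Hence

$$
\mathcal E-\mathcal E_*=(\delta\gamma,E\,\delta\gamma)+\tfrac12\big\langle E\,\mathrm{tr}(G-G^2)\big\rangle+\tfrac12(\delta\alpha,K\delta\alpha)\ge0.\tag{S8}
$$

For a periodic state, the same computation holds in real space with traces per site, because $E$ commutes with $G_*$. The last term becomes the average over sites $\mathbf y$ of $\frac12(f_{\mathbf y},Kf_{\mathbf y})$, where $f_{\mathbf y}(\mathbf x)=\delta\alpha(\mathbf y+\mathbf x,\mathbf y)$. It is nonnegative by (S7).

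Equality in (S8) holds exactly when $\gamma=\gamma_*$, $G^2=G$ and the entries of $\alpha$ lie in $\ker K$. Every ground state therefore has

$$2E\alpha=A_x\psi_x+A_y\psi_y+A_d\psi_d,\qquad(2E\alpha)(2E\alpha)^\dagger=|\Delta|^2 .$$

Here $\psi_j/2E$ is the zero mode in sector $j$, if there is one, and we take $\psi_j=\Delta_j$ when $\Delta_j\ne0$. The constant matrices $A_x$ and $A_y$ are symmetric, and $A_d$ is antisymmetric.

The three cross terms $\psi_j\psi_l$ have different reflection parities, so they vanish separately. Evaluate the remaining terms first at $(\pi,0)$, where only $\psi_d$ survives, and then on the two axes. This shows that $A_j=0$ if $\Delta_j=0$, and that the other matrices obey

$$A_jA_l^\dagger+A_lA_j^\dagger=2\delta_{jl}.$$

Phase and spin rotations act as $A_j\mapsto\mathcal UA_j\mathcal U^T$ with $\mathcal U\in U(2)$. If only $\Delta_d$ is present, $A_d$ is a phase times $i\sigma_y$, and we are done.

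Otherwise, the Takagi factorisation brings the symmetric unitary $A_x$ to $\mathbb 1$. Then $A_y=iT$, with $T$ real symmetric and $T^2=1$. A real rotation makes $T=\mathrm{diag}(\pm1,\pm1)$. This gives the list in Result 2 for $\Delta_d=0$.

If $\Delta_d\neq0$ as well, the relation with $A_x$ forces $A_d=\pm i\sigma_y$. The relation with $A_y$ forces $T=\pm\sigma_z$. A real rotation by $\pi/2$ reverses the sign of $T$ alone, and $\mathcal U=\sigma_z$ reverses the sign of $A_d$ alone. All four choices are therefore equivalent to Eq. (3). This proves Result 2. ∎

## V. Coexistence at fixed range

Fix $\kappa$ and put $\theta=w_-/w_+$. Let $\nu$ be the probability measure on the Fermi surface proportional to $\delta(\epsilon)\,d^2k$.

**Near the band bottom.** By (S4), we can choose $\mu_1$ near $-4t$ so that $\Phi_d^2\le\frac\theta4(\Phi_x^2+\Phi_y^2)$ in a neighbourhood of the Fermi surface. Then

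$$I_d\le\frac\theta2I_x+O(g)\le\frac1{2w_+}+O(g).$$

For small $g$, Eq. (S3) forces $\Delta_d=0$, and hence $\Delta_x\ne0$.

**Near half filling.** As $\mu\to0$, the density of states diverges at $(\pi,0)$ and $(0,\pi)$, so $\nu$ concentrates there. Choose $\mu_2\in(\mu_1,0)$ with $\int\Phi_x^2\,d\nu<\theta\int\Phi_d^2\,d\nu$.

Suppose $\Delta_d=0$ along a sequence $g\to0$. By (S1), $\Delta_x/\Phi_x$ varies by at most a factor $1/\theta$. With (S4), $|\Delta|$ near the Fermi surface is then comparable to $e=\max|\Delta|\le\Lambda/2$. Consequently,

$$\langle\Phi_j^2/E\rangle=2\langle\delta(\epsilon)\rangle\ln(t/e)\int\Phi_j^2\,d\nu+O(1).$$

This gives $I_x/I_d<\theta$ for small $g$, contradicting (S3). Thus $\Delta_d\ne0$ at $\mu_2$.

**Between the two.** Take $g$ small enough that Result 2 holds on $[\mu_1,\mu_2]$. The functional $F$ is continuous in $\mu$ uniformly in $m$, so weak limits of maximisers are maximisers. By Sec. IV, all maximisers at a given $\mu$ have the same vanishing components.

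The sets $\{\mu:\Delta_x=0\}$ and $\{\mu:\Delta_d=0\}$ are therefore closed. They are disjoint, and neither is the whole interval. By connectedness they cannot cover it. This proves Result 3(a). ∎

## VI. Coexistence at long range

Set $t=1$ and fix $\mu$. Consider any sequence with $\Lambda\to0$ and $gR\to\infty$. Put $D=2\Delta_0$, so that $D\to0$ and $g/D\to0$. We first show that $\rho=|m|=|\Delta|/E$ approaches

$$\rho_0=\sqrt{(1-4\epsilon^2/D^2)_+}\,.$$

**Kernel estimates.** For small $e$, let $\varphi_e=\min(1,e/|\epsilon|)$. Then

$$
\int_{|q|\le e}\frac{d^2q}{(2\pi)^2}W(q)=\frac{\ln(1+e^2R^2)}{4\pi}+O(1),\qquad\sup_k\int_{|q|>e}d^2q\,W(q)\varphi_e(k+q)\le C.\tag{S9}
$$

The first estimate holds because $W-(\kappa^2+q^2)^{-1}$ is uniformly bounded.

For the second, note that the Fermi velocity does not vanish. The set $|\epsilon|\le h$ therefore meets a disc of radius $q$ in an area at most

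$$\min(\pi q^2,Chq)\le Ch^{1/2}q^{3/2}.$$

Setting $h=e/\lambda$ and integrating over $0<\lambda<1$ bounds the integral of $\varphi_e$ over the disc by $Ce^{1/2}q^{3/2}$. Since $W\le C/q^2$, summing over the radii $q=2^je$ proves the claim.

For fixed $a\ge1$ and $g\le e\le aD$, the first integral in (S9) multiplied by $g$ equals $(1+o(1))D$.

**The pairing profile.** The gap equation implies

$$2|\epsilon|\rho\le2|\Delta|\le gW\rho.\tag{S10}$$

Let $e=\max|\Delta|$, so that $\rho\le\varphi_e$. If $e\ge g$, Eqs. (S9) and (S10) give

$$e\le\frac D2+\frac g{4\pi}\ln\frac eg+Cg\le\frac D2+\frac e{4\pi}+Cg.$$

Thus eventually $e\le D$ and $\rho\le\varphi_D$.

Multiplying (S10) by $\varphi_{aD}$ and averaging, we find

$$\langle\rho\,1_{|\epsilon|>aD}\rangle\le\frac{1+o(1)}{2a}\langle\rho\rangle.\tag{S11}$$

The case $a=1$ shows that $\langle\rho\rangle=O(D)$.

By (S2), $\langle2E\rho^2\rangle\le g(\rho,W\rho)$. Splitting $W$ at $|q|=D$ and using (S9) gives

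$$\langle(2E-D)\rho^2\rangle\le o(D^2).$$

Next apply (S5) to $\rho_0$, and keep only $|q|\le g$ in $(\rho_0,W\rho_0)$. For such $q$, one has $|\rho_0(k+q)-\rho_0(k)|\le C\sqrt{g/D}$. Hence

$$\langle(2E-D)\rho_0^2\rangle\ge-o(D^2).$$

Subtracting the two inequalities, and using $E=|\epsilon|/\sqrt{1-\rho^2}$, we obtain

$$
\Big\langle\Big(\frac{2|\epsilon|/D}{\sqrt{1-\rho^2}}-1\Big)(\rho^2-\rho_0^2)\Big\rangle\le o(D).
$$

The integrand is nonnegative. For fixed $\eta>0$ and $a$, it is bounded below by a positive constant where $\eta\le|\epsilon|/D\le a$ and $|\rho-\rho_0|\ge\eta$. That set therefore has measure $o(D)$. Inside the shell, $\rho=\rho_0$ is equivalent to $E=D/2$, so Result 3(c) follows.

Together with (S11), this also gives $\langle|\rho-\rho_0|\rangle=o(D)$. The probability measure $\nu_\rho\propto\rho\,d^2k$ therefore converges weakly to $\nu$.

**A bound on the direction of the gap.** Let $u=m/\rho$. Equation (S2) can be written as

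$$0=\sum_j(m_j,Lm_j)=(\rho,L\rho)+g\iint W\rho\rho'(1-u\cdot u').$$

With (S5), this yields

$$\limsup\iint4r^2W\,(1-u\cdot u')\,d\nu_\rho\,d\nu_\rho'\le1.\tag{S12}$$

On the Fermi surface, $4r^2W\to1/(1-n\cdot n')$. Lower bounds pass to the limit by truncation, as in Sec. III.

**Pure $d$-wave violates the bound.** Here $1-u\cdot u'=2$ whenever $\Phi_d\Phi_d'<0$. Take Fermi points on opposite sides of a node, at arc lengths $s$ and $s'$ from it. Then $1-n\cdot n'\le C(s+s')^2$, while $\nu$ has positive density. The integral $\iint ds\,ds'/(s+s')^2$ diverges, contradicting (S12). Hence $\Delta_x$ and $\Delta_y$ are nonzero.

**Pure $p$-wave violates the bound for $|\mu|\le t/8$.** Here $u(-k')=-u(k')$. Averaging over $\pm k'$ bounds $W(1-u\cdot u')$ below by $\min\{W(k-k'),W(k+k')\}$. Equation (S12) then requires

$$\mathcal S=\iint\frac{d\nu\,d\nu'}{1-n_dn_d'+|n_p\cdot n_p'|}\le1.\tag{S13}$$

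We show that $\mathcal S>1$. A shift of $k$ by $(\pi,\pi)$ reverses $c$, so we may take $0<c\le1/32$.

The Fermi surface consists of eight images of the arc $0\le k_x\le k_y\le\pi$. On this arc, $n_d\ge0$ and $n_y\ge n_x\ge0$. Let $\bar n_d$ and $\bar n_y$ be the $\nu$-averages of $n_d$ and $n_y$ over the arc.

Take $k$ and $k'$ on the arc. Over the four images of $k'$ that preserve $n_d'$, the mean of $|n_p\cdot n_p'|$ is $\max(n_xn_x',n_yn_y')$. Over the other four it is $\max(n_xn_y',n_yn_x')$. Both are at most $n_yn_y'$. Jensen's inequality, applied to each group, gives

$$
\mathcal S\ge\frac12\Big[\frac1{1+\bar n_y^2-\bar n_d^2}+\frac1{1+\bar n_y^2+\bar n_d^2}\Big].
$$

The right side exceeds one if

$$\bar n_d^4>\bar n_y^2(1+\bar n_y^2).\tag{S14}$$

Parametrise the arc by $z=\Phi_d\in[0,1-c]$. Then

$$d\nu\propto\frac{|dk_x|}{\sin k_y}=\frac{dz}{\sqrt{[(1-c)^2-z^2][(1+c)^2-z^2]}}.$$

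The integrals of $1$, $z$ and $\sin k_y$ against this measure are $\frac12\mathsf K(r)$, $\frac12\ln(1/c)$ and $\arccos c$. Here $\mathsf K$ is the complete elliptic integral of modulus $r$, and the first value follows from Landen's transformation. Thus

$$\bar n_d=\frac{\ln(1/c)}{r\,\mathsf K(r)},\qquad\bar n_y=\frac{\sqrt2\,\arccos c}{r\,\mathsf K(r)}.$$

We use the standard expansion [16]

$$\mathsf K(r)=\sum_{l\ge0}b_l^2c^{2l}[\ln(1/c)+d_l],\qquad b_l=4^{-l}\binom{2l}l,\qquad0<d_l\le d_0=\ln4.$$

Since $b_l\le1$ and $\sum_lb_lc^{2l}=1/r$, it implies $\ln(4/c)\le\mathsf K(r)\le r^{-1}\ln(4/c)$. For $c\le1/32$, therefore,

$$\bar n_d\ge\frac{\ln32}{\ln128}=\frac57,\qquad\bar n_y^2\le\frac{1024}{1023}\,\frac{\pi^2}{2\ln^2128}<0.21.$$

Now $(5/7)^4>0.26>0.21\times1.21$, so (S14) holds and (S13) fails. Hence $\Delta_d\ne0$. The sequence was arbitrary, which proves Result 3(b). ∎

## VII. Edges and corners

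Let $\tau_i$ be the Pauli matrices in particle-hole space. The quasiparticle Hamiltonian is

$$\mathcal H=\epsilon\,\Gamma_0+\sum_j\Delta_j\Gamma_j,\qquad(\Gamma_0,\Gamma_x,\Gamma_y,\Gamma_d)=(\tau_z,-\tau_x,\tau_y\sigma_z,\tau_y\sigma_y).$$

These matrices anticommute with each other and with $\Gamma_5=\tau_y\sigma_x$. Every $p+id$ ground state belongs to the connected family

$$
\mathcal H=-a_0(\Phi_0-c)\Gamma_0+\sum_{j=x,y,d}a_j\Phi_j\Gamma_j,\qquad|c|<1,\tag{S15}
$$

with strictly positive continuous coefficients $a_0$ and $a_j$.

**Bulk.** The three pairing terms vanish together only where $\Phi_0=\pm1$. The first term is nonzero there, so the whole family is gapped.

**Edges.** Restrict $\mathcal H$ to $x\ge0$ at fixed $k_y$. The result is a self-adjoint Toeplitz operator $\mathcal T$ with invertible symbol, so it is Fredholm.

Suppose $\mathcal T\psi=0$, and let $\hat\psi$ be the Fourier transform of $\psi$ extended by zero. The expectation of $\{\mathcal T,\Gamma_j\}$ vanishes, which gives

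$$\int a_j\Phi_j\,|\hat\psi|^2\,dk_x=0,\qquad j=x,y,d.$$

For $k_y\ne0,\pi$, the function $\Phi_y$ is nonzero and independent of $k_x$. For $k_y=0,\pi$, the function $\Phi_d$ has one sign and a single zero. In either case $\psi=0$.

Thus $\mathcal T$ is invertible for every $k_y$, and continuity in $k_y$ makes the gap uniform. The same argument applies to the other edges.

**Corners.** We use the Douglas-Howe theorem [17], following Hayashi's approach to corner states [18]. It states that a quarter-plane Toeplitz operator with continuous matrix symbol is Fredholm if and only if both half-plane operators are invertible.

The quadrant Hamiltonian is therefore Fredholm throughout the family (S15). The trace of $\Gamma_5$ on its kernel is the Fredholm index of its off-diagonal block, so it is constant on the family.

We evaluate this index at $c=0$ with all coefficients equal to one, which is the dimerised model of Refs. [4,5]. There $\sqrt2\,\mathcal H=h_x+h_y$, with

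$$h_j=B_j\cos k_j+\Gamma_j\sin k_j,\qquad B_x=\frac{\Gamma_d-\Gamma_0}{\sqrt2},\qquad B_y=-\frac{\Gamma_d+\Gamma_0}{\sqrt2}.$$

The matrices $f_j=(B_j-i\Gamma_j)/2$ form two anticommuting fermion modes on $\mathbb C^4$. On the quadrant, $h_j=Z_jf_j+Z_j^\dagger f_j^\dagger$, where $Z_j$ is the one-sided shift. Hence

$$\{h_x,h_y\}=0,\qquad h_j^2=1-P_jf_jf_j^\dagger,$$

where $P_j=1-Z_jZ_j^\dagger$ projects onto the corresponding boundary row.

The kernel of $2\mathcal H^2=h_x^2+h_y^2$ is the range of $P_xP_yf_xf_x^\dagger f_yf_y^\dagger$. This is a single state on the corner site, so the index is $\pm1$.

Every member of (S15) therefore has an isolated zero eigenvalue of odd multiplicity. Particle-hole conjugation preserves the kernel and squares to one, so the kernel has a basis of Majorana modes.

**Pure $p$-wave.** If $\Delta_d=0$, each spin component has the gap function $\Delta_x\pm i\Delta_y$. By (S4), it has no zero on the Fermi surface. Deforming the positive coefficients to constants keeps the gap open and leads to the standard lattice $p_x\pm ip_y$ superfluid. Its Chern number is $\pm1$ in the weak-pairing regime $0<|\mu|<4t$ [19]. This proves Result 4. ∎
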